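# Conjugates of an algebraic number in a fixed field: separation exponents independent of the degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field of degree $r\ge3$, with embeddings $\alpha\mapsto\alpha_i$ into $\mathbb C$, indexed by $[r]=\{1,\dots,r\}$. Let $\Sigma\subset[r]$ have $k\ge2$ elements, and let $\bar\Sigma$ be its image under complex conjugation. Following Evertse [E3], let $\kappa(\Sigma)$ be the infimum of the $\kappa$ such that
$$\prod_{\{i,j\}\subset\Sigma}|\alpha_i-\alpha_j|\gg_{K,\kappa}M(\alpha)^{-\kappa}\qquad\text{whenever }\mathbb Q(\alpha)=K.$$
Here $M$ is the Mahler measure.

### Previous results

The discriminant gives $\kappa(\Sigma)\le r-1$. Evertse [E3] settled the cubic case, and proved that $\kappa(\Sigma)=r-1$ if $\Sigma=[r]$ or if $\Sigma$ omits just one embedding and that embedding is real. The remaining cases are
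$$r\ge4,\ \text{and either }k\le r-2\text{ or }\Sigma=[r]\setminus\{i_0\}\text{ with }i_0\text{ non-real}.\tag{1}$$
For these his main theorem is
$$\kappa(\Sigma)\le r-1-\frac{(r-k)^2}{135r}.\tag{2}$$

For $k=2$ he had earlier proved $\kappa(\Sigma)\le\frac{41}{42}(r-1)$ [E1]. Mignotte and Payafar [MP] obtained $(r-1)/2$ or $(r-1)/3$ for certain pairs involving a non-real embedding, and $2$ for pairs in normal fields. I know of no later improvement of these exponents.

When the field varies, the best known general bound for pairs gains only a power of a logarithm over the exponent $r-1$ (see [EG]). In that setting the exponent must be at least $r/2$ for even $r\ge6$ [BM].

### New results

In a fixed field, the exponent does not grow with the degree.

**Theorem 1.** Let $L\subset\mathbb C$ be a number field, $r\ge2$ and $\varepsilon>0$. If $f\in\mathbb Z[X]$ has degree $r$ and distinct roots $\alpha_1,\dots,\alpha_r\in L$, then
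$$|\alpha_i-\alpha_j|\gg_{L,r,\varepsilon}M(f)^{-3-\varepsilon}\qquad(i\ne j).$$

In particular, $|\alpha-\beta|\gg_{L,\varepsilon}(M(\alpha)M(\beta))^{-3-\varepsilon}$ for distinct $\alpha,\beta\in L$. For the problem of such symmetric improvements of Liouville's inequality, see [E2].

**Theorem 2.** For every $K$ and $\Sigma$,
$$\frac{k(k-1)}{|\Sigma\cup\bar\Sigma|}\le\kappa(\Sigma)\le3(k-1).$$
In the cases (1) we also have
$$\kappa(\Sigma)\le r-1-\frac{r-k}{81}.\tag{3}$$

The bound (3) is strictly stronger than (2) in every case. Theorem 2 determines $\kappa(\Sigma)$ up to an absolute constant factor. If $\Sigma=\bar\Sigma$, the lower bound is $k-1$, so for $k\le r-2$ the saving $r-1-\kappa(\Sigma)$ is also determined up to such a factor.

In two broad situations we obtain the asymptotically correct constant. For $0<p<1$, let $g(p)$ be the mean of a standard normal variable conditioned on its upper tail of probability $p$.

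**Theorem 3.**

(a) Suppose that the Galois group of the normal closure of $K$ is transitive on the two-element subsets of $[r]$, as $S_r$ and $A_r$ are. Then
$$\kappa(\Sigma)\le\frac{r-1}{r}\left(k+\sqrt{\frac{k(r-k)}{r-1}}\right)<k+\sqrt k .$$

(b) For every $K$ and $k\le r-1$,
$$\kappa(\Sigma)\le\frac{k-1}{1-g(k/r)/g(1/r)}.$$

One has $g(p)\le\sqrt{2\log(1/p)}$, with asymptotic equality as $p\to0$. Hence, for $\Sigma=\bar\Sigma$ and $k\to\infty$, we get $\kappa(\Sigma)\sim k$ for the fields in (a), and for all fields when $\log k\sim\log r$. Some restriction is necessary:

**Theorem 4.** For every $k\ge2$ there are a totally real field of degree $k(k+1)/2$ and a set $\Sigma$ of size $k$ with $\kappa(\Sigma)\ge\frac43(k-1)$.

The constants in our separation estimates are ineffective, as is the one behind (2). The optimal exponent in Theorem 1 is not determined. By the cubic case of [E3], it lies between $2$ and $3$.

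### Methods

We apply the Subspace Theorem on the Zariski closure of a sequence of root tuples. This uses the filtration method of Corvaja–Zannier [CZ], Evertse–Ferretti [EF] and Ru–Vojta [RV]. Comparing filtrations with Hermitian operators, as in §4, is an idea from the theory of semistability (cf. [T]). The use of four-point identities and Möbius transformations in §5 goes back to [E1, E3]. Section 6 uses an interpolation determinant and Dyson's lemma, in the spirit of the proofs of Roth's theorem in [C] and [M].

## 2. Limits, clusters and the Subspace Theorem

Let $L\subset\mathbb C$ be a Galois number field containing all the roots under consideration, with group $G$. Write $\mathbb E_\sigma$ for the average over $\sigma\in G$, and $h$ for the absolute logarithmic height.

We prove all separation estimates in the stronger form where distance means the chordal distance
$$\chi(x,y)=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}}.$$

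Consider a sequence of root tuples $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_r)\in L^r$ of primitive separable polynomials $f\in\mathbb Z[X]$, with
$$H=\log M(f)=\sum_i h(\alpha_i)\to\infty .$$
After passing to subsequences, we may assume the following.

1. There is a fixed action of $G$ on $[r]$ with $\sigma(\alpha_i)=\alpha_{\sigma i}$. For Theorems 2 and 3 this action is transitive, and $h(\alpha_i)=H/r$. We call this the *transitive case*.

2. The $\alpha_i$ are bounded. Indeed, make each converge in $\mathbb P^1(\mathbb C)$ and apply $x\mapsto1/(x-c)$, where $c\in\mathbb Z$ is not one of the limits. This changes $H$ and $\log\chi$ by $O(1)$.

3. For $i\neq j$, the limits $\lambda_{ij}=\lim(-H^{-1}\log|\alpha_i-\alpha_j|)\ge0$ exist. They are finite by Liouville's inequality.

4. The sequence lies in an irreducible variety $Y\subset\mathbb C^r$, and each proper closed subset of $Y$ contains only finitely many terms. To arrange this, take a minimal Zariski closed set containing infinitely many terms.

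No $x_i-x_j$ vanishes identically on $Y$. Put
$$d=\dim Y\ge1,\qquad q=r/d\ge1,\qquad S=\sum_{\{i,j\}\subset\Sigma}\lambda_{ij}.$$
To prove a separation estimate with exponent $\kappa_0+\varepsilon$ for every $\varepsilon>0$, it suffices to prove $S\le\kappa_0$ for every such sequence.

### Clusters

A *cluster system* is a family of subsets $C\subset[r]$ of size at least two, any two of them nested or disjoint, with weights $\ell_C>0$ such that
$$\lambda_{ij}\ge\sum_{C\ni i,j}\ell_C\qquad(i\ne j).\tag{4}$$
In sums over clusters, $m$ always denotes $|C|$. The indices can be ordered so that every cluster is an interval.

For $t>0$, the relation "$i=j$ or $\lambda_{ij}\ge t$" is an equivalence relation, by the triangle inequality. Let $\ell_C$ be the measure of the set of $t$ for which $C$ is a class. This defines the *full system*, for which (4) is an equality.

A system can be *restricted* to $I\subset[r]$: replace each $C$ by $C\cap I$, discard sets of size less than two, and add the weights of equal sets. For the full system restricted to $\Sigma$,
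$$S=\sum_C\ell_C\binom m2.\tag{5}$$

### The basic inequality

For $s\in\mathbb Q[x_1,\dots,x_r]$ put
$$v_\sigma(s)=\liminf\bigl(-H^{-1}\log|s(\alpha_{\sigma1},\dots,\alpha_{\sigma r})|\bigr).$$
Then $v_\sigma(s)\ge0$ and $v_\sigma(ss')\ge v_\sigma(s)+v_\sigma(s')$. Let $R(I,N)$ be the space of rational polynomials in the $x_i$, $i\in I$, of degree at most $N$ in each variable.

**Lemma 5.** Let $V\subset R(I,N)$ be a subspace whose restrictions to $Y$ span a complex vector space $V_Y$ of dimension $n\ge1$. For each $\sigma$, let $s_{\sigma,1},\dots,s_{\sigma,n}\in V$ restrict to a basis of $V_Y$. Then
$$\mathbb E_\sigma\frac1n\sum_{a=1}^n v_\sigma(s_{\sigma,a})\le N .$$
In the transitive case, $N$ may be replaced by $N|I|/r$.

*Proof.* We use the Subspace Theorem [BG, Theorem 7.2.2] in the following form. For each $\sigma$, let $F_{\sigma,1},\dots,F_{\sigma,n}$ be independent linear forms in $n$ variables over $L$, and let $\varepsilon>0$. Then all $\mathbf y\in L^n$ outside finitely many proper subspaces satisfy
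$$\mathbb E_\sigma\sum_a\log\frac{\|\sigma\mathbf y\|}{|\sigma(F_{\sigma,a}(\mathbf y))|}\le(n+\varepsilon)h(\mathbf y)+O(1).$$
If $L$ is totally complex, each infinite place carries two systems of forms; apply the usual statement twice and average.

Take $\mathbf y=(s_{1,a}(\boldsymbol\alpha))_a$. Let $F_{\sigma,a}$ express $s_{\sigma,a}|_Y$ in the basis $(s_{1,b}|_Y)_b$. Its coefficients lie in $L$, because the $L$-points are dense in $Y$. By property 4, only finitely many terms give points in the exceptional subspaces.

Estimating the coordinates of $\mathbf y$ at the finite places gives
$$h(\mathbf y)-\mathbb E_\sigma\log\|\sigma\mathbf y\|\le N\sum_{i\in I}h(\alpha_i)+O(1).$$
Also $h(\mathbf y)\le NH+O(1)$. Therefore
$$-\mathbb E_\sigma\sum_a\log|\sigma(s_{\sigma,a}(\boldsymbol\alpha))|\le nN\sum_{i\in I}h(\alpha_i)+\varepsilon NH+O(1).$$
Divide by $nH$, pass to the limit, and let $\varepsilon\to0$. ∎

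## 3. Proof of Theorem 1

**Proposition 6.** Let $\Gamma$ be a loopless multigraph on $\Sigma$, regular of degree $u\ge1$. Then
$$\frac1u\sum_{ij\in\Gamma}\lambda_{ij}\le1+k.$$
In the transitive case, the right side may be replaced by $1+k/q$.

Theorem 1 is the case where $\Gamma$ is a single edge.

*Proof.* Let $P(N_1,\dots,N_r)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $N_i$ in $x_i$. This is the multigraded Hilbert function of the closure $\overline Y\subset(\mathbb P^1)^r$. When all $N_i$ are large, it is a polynomial of degree $d$ with leading part
$$\sum_{B\subset[r],\,|B|=d}e_B\prod_{i\in B}N_i,\qquad e_B\ge0.$$
Indeed, the leading coefficients are intersection numbers of $\overline Y$ with the hyperplane classes of the factors, and each of these classes has square zero. Put $p_B=e_B/\sum_{B'}e_{B'}$.

Fix $\sigma$ and let $F=\prod_{ij\in\sigma^{-1}\Gamma}(x_i-x_j)$, so that $v_\sigma(F)=\sum_{ij\in\Gamma}\lambda_{ij}$. For $0\le t\le N/u$, let $W_t$ be the span of the restrictions to $Y$ of the elements of $R([r],N)$ divisible by $F^t$. Multiplication by $F$ is injective on the coordinate ring of $Y$. Hence $\dim W_t$ is the value of $P$ with $N_i=N-tu$ for $i\in\sigma^{-1}\Sigma$ and $N_i=N$ otherwise.

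Choose a basis of $W_0$ adapted to $W_0\supset W_1\supset\cdots$, represented by rational multiples of the corresponding powers of $F$. The mean of $v_\sigma$ on this basis is at least $v_\sigma(F)\sum_{t\ge1}\dim W_t/\dim W_0$. By Riemann sums, as $N\to\infty$,
$$\frac uN\sum_{t\ge1}\frac{\dim W_t}{\dim W_0}\longrightarrow\sum_Bp_B\int_0^1(1-x)^{|\sigma B\cap\Sigma|}\,dx=\sum_B\frac{p_B}{1+|\sigma B\cap\Sigma|}.$$
Lemma 5 now gives
$$\Bigl(\frac1u\sum_{ij\in\Gamma}\lambda_{ij}\Bigr)\sum_Bp_B\,\mathbb E_\sigma\frac1{1+|\sigma B\cap\Sigma|}\le1 .$$
The first assertion follows from $|\sigma B\cap\Sigma|\le k$. In the transitive case $\mathbb E_\sigma|\sigma B\cap\Sigma|=kd/r=k/q$, and Jensen's inequality gives the second. ∎

In §§4–6 we are in the transitive case.

## 4. The bounds $3(k-1)$ and $k+\sqrt k$

### 4.1. Bases adapted to all clusters

The operators
$$e_i=\partial_i,\qquad h_i=N-2x_i\partial_i,\qquad f_i=Nx_i-x_i^2\partial_i$$
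make $R(I,N)$ a tensor product of irreducible $\mathfrak{sl}_2$-modules of highest weight $N$. For $C\subset I$, let $\mathfrak{sl}_2$ act diagonally on the factors in $C$. Let $T_C$ be multiplication by $n$ on the isotypic component of highest weight $n$, and put
$$A_C=\tfrac12(N|C|-T_C).$$
The eigenvalues of $A_C$ are non-negative integers. The Casimir operator is
$$\Omega_C=T_C(T_C+2)=\sum_{i,j\in C}\Omega_{ij},\qquad\Omega_{ij}=h_ih_j+2e_if_j+2f_ie_j .$$
Here $\Omega_{ii}=N(N+2)$, and $\Omega_{ij}=\Omega_{ji}$ has trace zero for $i\ne j$.

The operators $T_C$, $A_C$ and $\Omega_C$ are defined over $\mathbb Q$. They are self-adjoint for the $SU(2)^I$-invariant Hermitian form on the complexification. They commute with the diagonal action on any set that contains $C$ or is disjoint from $C$. So for a family of pairwise nested or disjoint sets, the $A_C$ have a common rational eigenbasis.

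**Lemma 7.** Fix a cluster system and $\sigma\in G$. Suppose $s\in R(I,N)$ satisfies $A_{I\cap\sigma^{-1}C}\,s=a_Cs$ for every cluster $C$. Then $v_\sigma(s)\ge\sum_C\ell_Ca_C$.

*Proof.* By relabelling the variables and restricting the system, we may assume $\sigma=1$ and $C\subset I$ for all $C$.

Let $\mathfrak d_C$ be the ideal generated by the $x_i-x_j$ with $i,j\in C$. A highest weight vector of weight $N|C|-2a$ is translation invariant and homogeneous of degree $a$ in the variables of $C$. It therefore lies in $\mathfrak d_C^{\,a}$. The operator $\sum_{i\in C}f_i$ preserves this ideal. Hence $s\in\mathfrak d_C^{\,a_C}$.

Order the indices so that the clusters are intervals, and use the coordinates $z_0=x_1$, $z_i=x_{i+1}-x_i$. Then $\mathfrak d_C$ is generated by the $z_i$ with $i,i+1\in C$. So each monomial $\prod z_i^{b_i}$ of $s$ satisfies $\sum_{i,i+1\in C}b_i\ge a_C$ for all $C$. By (4), $\sum_{i\ge1}b_i\lambda_{i,i+1}\ge\sum_C\ell_Ca_C$, as required. ∎

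**Proposition 8.** Every cluster system satisfies $\sum_C\ell_C(m-q)^+\le3$, where $x^+=\max(x,0)$.

*Proof.* We first bound the mean eigenvalue of $T_C/N$ as $N\to\infty$, for a set $C$ of size $m$.

- For $m=2$, the highest weights $0,2,\dots,2N$ occur once each. Weighting by dimension, the limiting density is proportional to $x$ on $[0,2]$. Its mean is $4/3$.
- For $m=3$, the highest weight $n\equiv3N\pmod2$ occurs $\min(n+1,(3N-n)/2+1)$ times. The limiting density is proportional to $x\min(x,(3-x)/2)$ on $[0,3]$. Its mean is $13/8$.
- For $m\ge4$, the mean eigenvalue of $\Omega_C$ is $mN(N+2)$. So the mean of $T_C/N$ is at most $\sqrt m+o(1)$.

Each of $4/3$, $13/8$ and $\sqrt m$ is at most the corresponding $(m+2)/3$. Thus the mean eigenvalue of $A_C$ is at least $N(m-1)^+/3-o(N)$. This also holds trivially for $m\le1$.

Choose $B\subset[r]$ of size $d$ whose coordinates are algebraically independent on $Y$. Every basis of $R(B,N)$ stays linearly independent on $Y$. For each $\sigma$, take a common eigenbasis of the $A_{B\cap\sigma^{-1}C}$. Lemmas 5 and 7 give, as $N\to\infty$,
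$$\frac13\sum_C\ell_C\,\mathbb E_\sigma(|\sigma B\cap C|-1)^+\le\frac dr=\frac1q.$$
Since $\mathbb E_\sigma|\sigma B\cap C|=m/q$, Jensen's inequality completes the proof. ∎

### 4.2. Proof that $\kappa(\Sigma)\le3(k-1)$

If $q\ge k/2$, Proposition 6 for the complete graph gives $S\le(k-1)(1+k/q)\le3(k-1)$.

So assume $1\le q<k/2$, and use the full system restricted to $\Sigma$. We choose a 2-regular multigraph on $\Sigma$ with at least $\nu(m)$ edges inside each cluster of size $m$.

- If $k\ne4$, take the cycle through $\Sigma$ in an order that makes the clusters intervals. Then $\nu(m)=m-1$ for $m<k$, and $\nu(k)=k$.
- If $k=4$, take a perfect matching containing all two-element clusters, and double it. Then $\nu(2)=\nu(3)=2$ and $\nu(4)=4$.

Proposition 6 gives $\sum_C\ell_C\nu(m)\le2(1+k/q)$. Suppose that $a,b\ge0$ satisfy
$$m(m-1)\le a\,\nu(m)+b\,(m-q)^+\qquad(2\le m\le k).\tag{6}$$
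Then (5) and Proposition 8 give $2S\le c$, where $c=2a(1+k/q)+3b$. It remains to achieve $c\le6(k-1)$.

Suppose first that $k\ge5$ and $k-q\ge3$, which covers all $k\ge6$. Take $a=q$ and $b=k-k/(k-q)\ge k-2$. Then (6) is an equality for $m=k$. For $m<k$ it reads $(m-1)(m-q)\le b(m-q)^+$, which holds. Moreover,
$$c=6(k-1)-(k-2q)\Bigl(1-\frac3{k-q}\Bigr)\le6(k-1).$$

The other cases are covered by the following table.

| $k$ | range of $q$ | $a$ | $b$ | $c$ |
|---|---|---|---|---|
| 3 | $[1,3/2]$ | 0 | $6/(3-q)$ | $18/(3-q)$ |
| 4 | $[1,2]$ | 1 | $8/(4-q)$ | $2+8/q+24/(4-q)$ |
| 5 | $[2,5/2]$ | 2 | $10/(5-q)$ | $4+20/q+30/(5-q)$ |

In each row $b(m-q)^+$ is non-increasing in $q$, and (6) is an equality at $q=k/2$. Also $c$ is convex in $q$ and is at most $6(k-1)$ at both endpoints. ∎

### 4.3. Proof of Theorem 3(a)

Use the full system restricted to $\Sigma$. Let $N$ be even, and let $V\subset R([r],N)$ be the space of invariants of the diagonal $\mathfrak{sl}_2$. It contains $\prod_{i\bmod r}(x_i-x_{i+1})^{N/2}$, so $n=\dim V_Y\ge1$. Let $\Pi$ be the orthogonal projection of $V\otimes\mathbb C$ whose kernel consists of the polynomials vanishing on $Y$. It has rank $n$.

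The operators $A_{\sigma^{-1}C}$ preserve $V$. Put $A^\sigma=\sum_C\ell_CA_{\sigma^{-1}C}$. List a common rational eigenbasis of $V$ by decreasing eigenvalue of $A^\sigma$. Keep each vector whose restriction to $Y$ is independent of the earlier ones. The kept vectors $s_{\sigma,a}$ restrict to a basis of $V_Y$.

Let $\Pi_t$ be the orthogonal projection onto the sum of the eigenspaces of $A^\sigma$ with eigenvalue at least $t$. The number of kept vectors with eigenvalue at least $t$ is $\operatorname{rank}(\Pi\Pi_t)\ge\operatorname{tr}(\Pi\Pi_t)$. Integrating over $t>0$ and using Lemma 7, we get $\sum_av_\sigma(s_{\sigma,a})\ge\operatorname{tr}(\Pi A^\sigma)$. So by Lemma 5,
$$\frac1n\operatorname{tr}(\Pi\,\mathbb E_\sigma A^\sigma)\le N.\tag{7}$$

On $V$ we have $\Omega_{[r]}=0$, and hence $\sum_{i\ne j}\Omega_{ij}=-rN(N+2)$. Transitivity on pairs then gives, on $V$,
$$\mathbb E_\sigma\Omega_{\sigma^{-1}C}=N(N+2)\,\rho(m)^2,\qquad\rho(m)=\sqrt{\frac{m(r-m)}{r-1}}.$$
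Since $T_C^2\le\Omega_C$, the Cauchy–Schwarz inequality shows that every unit vector $s\in V\otimes\mathbb C$ satisfies
$$\mathbb E_\sigma\langle T_{\sigma^{-1}C}\,s,s\rangle\le\sqrt{N(N+2)}\,\rho(m).$$
Inserting this in (7) and letting $N\to\infty$ gives
$$\sum_C\ell_C\,(m-\rho(m))\le2.$$

Finally,
$$\binom m2=\frac{r-1}{2r}(m+\rho(m))(m-\rho(m)).$$
The function $m+\rho(m)$ is concave and takes equal values at $r-1$ and $r$, so it is non-decreasing on $\{1,\dots,r\}$. Hence (5) gives $S\le\frac{r-1}r(k+\rho(k))$. ∎

## 5. Proof of (3)

Assume (1), and use the full cluster system on $[r]$. Put
$$b(m)=\frac{\binom m2}{r-1},\qquad c(m)=\frac{\binom m2}{(r-2)(r-3)}.$$

### Step 1: four-point sets

We claim that
$$\sum_C\ell_C\,b(m)\bigl(1+c(r-m)\bigr)\le1.\tag{8}$$

Let $|I|=4$. Let $V\subset R(I,1)$ be spanned by the three products $(x_i-x_j)(x_{i'}-x_{j'})$ that correspond to the pairings of $I$. With suitable signs they sum to zero, and none vanishes on $Y$. So either any two of them form a basis of $V_Y$, or any one does.

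For given $\sigma$, some pairing contains all two-element sets of the form $I\cap\sigma^{-1}C$. Take its product as the first basis element. By (4), the mean of $v_\sigma$ on the basis is at least $\sum_C\ell_C\psi(|\sigma I\cap C|)$, where
$$\psi(0)=\psi(1)=0,\quad\psi(2)=\tfrac12,\quad\psi(3)=1,\quad\psi(4)=2.$$
Thus $\psi(t)=\frac13\binom t2$, except for an extra $\frac16$ at $t=2$. Applying Lemma 5 and averaging over $I$ gives
$$\sum_C\ell_C\left(\frac{4\binom m2}{r(r-1)}+\frac{\binom m2\binom{r-m}2}{6\binom r4}\right)\le\frac4r,$$
which is (8).

### Step 2: passing to complements

Call $C$ *large* if $m>r/2$. Put $k'=r-k$, and write $w=|C\setminus\Sigma|$. We claim that
$$\sum_{C\text{ large}}\ell_C\Bigl(m-\frac r2+\frac{k'-2w}{12}\Bigr)\le1.\tag{9}$$

We may assume that large clusters exist. They form a chain. The full system is invariant under complex conjugation, so each large cluster is stable under it.

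Let $\xi$ be the real part of a root in the smallest large cluster, and put
$$T=\sum_{C\text{ large}}\ell_C,\qquad\delta=e^{-TH},\qquad y_i=\frac{\alpha_i-\xi}\delta,\qquad t_i=\sum_{C\text{ large},\,i\notin C}\ell_C.$$
The chosen root is within $e^{-(T+o(1))H}$ of $\xi$, since its complex conjugate lies in the same cluster. Equality in (4) therefore gives $\log\max(1,|y_i|)=(t_i+o(1))H$.

Let $a_0>0$ be the leading coefficient of $f$. The roots are bounded, so $\log a_0=H+O(1)$. Thus
$$U:=a_0\delta^{r/2}\prod_i\max(1,|y_i|)=e^{(\theta+o(1))H},\qquad\theta=1-\sum_{C\text{ large}}\ell_C\Bigl(m-\frac r2\Bigr).$$

Write each integer polynomial of degree at most one as $\delta^{1/2}(Ay+B)$, where $y=(x-\xi)/\delta$. The pairs $(A,B)$ form a lattice of covolume one. By Minkowski's second theorem there are independent such polynomials $u_1,u_2$ whose pairs have sup-norms $\mu_1\le\mu_2$ with $\mu_1\mu_2\le1$.

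The non-zero integer $a_0\prod_iu_1(\alpha_i)$ is $O(\mu_1^rU)$, so $\mu_2^r\ll U$. Put $n=\lceil\mu_2/\mu_1\rceil$ and $\alpha^*=u_2(\alpha)/(nu_1(\alpha))$. This number generates $K$, and
$$M(\alpha^*)\le a_0\prod_i\max(|u_2(\alpha_i)|,|nu_1(\alpha_i)|)\ll\mu_2^rU\ll U^2.$$

The matrix of the Möbius map $y_i\mapsto\alpha_i^*$, divided by $\mu_2$, has entries bounded by $2$ and determinant at least $1$ in absolute value. These maps are therefore uniformly Lipschitz for $\chi$, and
$$\chi(\alpha_i^*,\alpha_j^*)\ll\chi(y_i,y_j)\le e^{-(\min(t_i,t_j)+o(1))H}.$$
Here $\min(t_i,t_j)$ is the total weight of the large clusters containing neither $i$ nor $j$.

Let $\Sigma'=[r]\setminus\Sigma$ if $k'\ge2$, and $\Sigma'=\{i_0,\bar i_0\}$ if $k'=1$. Apply the result of §4.2, in its chordal form, to $\alpha^*$ and $\Sigma'$. It gives
$$\sum_{C\text{ large}}\ell_C\,\frac{\binom{|\Sigma'\setminus C|}2}{6(|\Sigma'|-1)}\le\theta .$$

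The coefficient of $\ell_C$ is at least $(k'-2w)/12$. For $k'\ge2$ this follows from
$$(k'-w)(k'-w-1)-(k'-1)(k'-2w)=w^2-w\ge0.$$
For $k'=1$ it is trivial if $w=1$. If $k'=1$ and $w=0$, then $C$ misses both $i_0$ and $\bar i_0$, and the coefficient is $1/6$. This proves (9).

### Step 3: combining the inequalities

Add $\frac9{10}$ of (8) to $\frac1{10}$ of (9), and write the result as $\sum_C\ell_C\gamma_C\le1$. Note that $c(j)\ge\frac18$ for $j\ge r/2$.

If $m\le r/2$, then $\gamma_C\ge\frac{81}{80}b(m)$.

If $m>r/2$, we use
$$m-\frac r2=b(m)-b(r-m),\qquad b(m)c(r-m)=b(r-m)c(m)\ge\frac{b(r-m)}8,$$
together with $b(m)-b(m-w)\ge\frac{w(m-1)}{2(r-1)}\ge\frac w4$. These give
$$\gamma_C\ge b(m)+\frac{k'-2w}{120}\ge b(m-w)+\frac{k'}{120}.$$

Since $b(m-w)\le(r-1)/2$ and $k'\le r-1$, in both cases
$$\gamma_C\ge\Bigl(1+\frac{k'}{80(r-1)}\Bigr)b(m-w).$$
Hence
$$S=(r-1)\sum_C\ell_C\,b(m-w)\le\frac{r-1}{1+\frac{k'}{80(r-1)}}\le r-1-\frac{k'}{81}.\qquad∎$$

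## 6. Proof of Theorem 3(b)

Fix $n\ge1$. Let $\mathcal V(t)$ be the volume of $\{u\in[0,1]^n:\sum u_j<t\}$. For $0\le p\le1$ put
$$J(p)=\max\Bigl\{\int_Z\Bigl(\frac n2-\sum_j u_j\Bigr)du:\ Z\subset[0,1]^n,\ \operatorname{vol}Z=p\Bigr\}.$$
The maximum is attained by a set $\{\sum u_j<t\}$, and $J$ is Lipschitz. Given positive integers $d_1\ge\dots\ge d_n$, write $|\mathbf a|=\sum_j a_j/d_j$.

**Dyson's lemma** (Esnault–Viehweg [EV, Theorem 0.4]). Take $r\ge2$ points of $\mathbb C^n$, any two of which differ in every coordinate. Suppose that a non-zero polynomial, of degree at most $d_j$ in the $j$-th variable, has all Taylor coefficients with $|\mathbf a|<t$ equal to zero at each of these points. Then
$$r\,\mathcal V(t)\le\prod_{j=1}^n\Bigl(1+(r-2)\sum_{i>j}\frac{d_i}{d_j}\Bigr).$$

**Proposition 9.** Every cluster system satisfies
$$\sum_C\ell_C\bigl(mJ(1/r)-J(m/r)\bigr)\le2J(1/r).$$

*Proof.* Let $\eta>0$ be small, and choose $t$ with $r\mathcal V(t)=1+\eta$. Choose $n$ terms $(\alpha_{1j},\dots,\alpha_{rj})$ of the sequence, $j=1,\dots,n$, with heights $H_j>1/\eta$. Take them so late that
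$$|\alpha_{ij}-\alpha_{i'j}|\le e^{-(\lambda_{ii'}-\eta)H_j}.$$
Put $d_j=\lceil D/H_j\rceil$, where $D$ is a large parameter chosen last. We take the ratios $H_{j+1}/H_j$ so large that the product in Dyson's lemma is less than $1+\eta$ for all large $D$. Implied constants below do not depend on $\eta$, on the chosen terms, or on $D$.

*The determinant.* Let $\mathcal A=\prod_j\{0,\dots,d_j\}$ and $Q=|\mathcal A|$. On polynomials with exponents in $\mathcal A$, let $\partial_{i,\mathbf a}$ be the $\mathbf a$-th Taylor coefficient at $(\alpha_{i1},\dots,\alpha_{in})$. By Dyson's lemma, the functionals with $|\mathbf a|<t$ span the dual space.

List them by increasing $|\mathbf a|$, and keep those that are independent of the earlier ones. Let $\mathcal A_i$ be the set of $\mathbf a$ kept at the $i$-th point. Only $O(\eta Q)$ functionals are discarded, so
$$|\mathcal A_i|=\Bigl(\frac1r+O(\eta)\Bigr)Q,\qquad\sum_{\mathbf a\in\mathcal A_i}\Bigl(\frac n2-|\mathbf a|\Bigr)=\bigl(J(1/r)+O(\eta)\bigr)Q.\tag{10}$$
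Let $\Delta\in L^\times$ be the determinant of the kept functionals on the monomial basis.

*Finite places.* For a finite place $v$ we claim that
$$|\Delta|_v\le\prod_i\prod_{\mathbf a\in\mathcal A_i}\prod_j\max(1,|\alpha_{ij}|_v)^{d_j-2a_j}.\tag{11}$$

Consider first a polynomial $P$ of degree at most $e$ in one variable. The $a$-th Taylor coefficient of $X^eP(1/X)$ at $1/\alpha$ equals $\pm\alpha^{2a-e}$ times the $a$-th Taylor coefficient of $P$ at $\alpha$, plus a combination of lower ones.

Apply this in each variable $j$ with $|\alpha_{ij}|_v>1$. We obtain a functional that is $v$-integral on monomials and equals
$$\pm\prod_{j:\,|\alpha_{ij}|_v>1}\alpha_{ij}^{2a_j-d_j}\cdot\partial_{i,\mathbf a}$$
plus a combination of the $\partial_{i,\mathbf a'}$ with $|\mathbf a'|<|\mathbf a|$. The latter lie in the span of earlier kept functionals. So replacing the rows by these new functionals is a triangular change that produces a $v$-integral matrix. This proves (11).

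Give the places their usual weights $n_v=[L_v:\mathbb Q_v]/[L:\mathbb Q]$. All conjugates are bounded, so $\sum_{v\nmid\infty}n_v\log^+|\alpha_{ij}|_v=H_j/r+O(1)$. By (10) and (11),
$$\sum_{v\nmid\infty}n_v\log|\Delta|_v\le\bigl(2J(1/r)+O(\eta)\bigr)DQ.\tag{12}$$

*Infinite places.* Replace the $\alpha_{ij}$ by variables $x_{ij}$, so that $\Delta$ becomes a polynomial. Fix a cluster $C$ and $i_1\in C$. For $i\in C$, Taylor's formula gives, in multi-index notation,
$$\partial_{i,\mathbf a}=\sum_{\mathbf b\ge\mathbf a}\binom{\mathbf b}{\mathbf a}(\mathbf x_i-\mathbf x_{i_1})^{\mathbf b-\mathbf a}\,\partial_{i_1,\mathbf b}.$$
Expand the rows belonging to $C$ by multilinearity. Only terms in which the $\mathbf b$ are distinct survive.

Give $x_{ij}-x_{i_1j}$ the weight $1/d_j$. A surviving term has weight $\sum|\mathbf b|-\sum|\mathbf a|$ in these differences. By (10) and the definition of $J$, this is at least
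$$W_C=\bigl(mJ(1/r)-J(m/r)-O(\eta)\bigr)Q.$$

Order the indices so that the clusters are intervals, and put $z_{0j}=x_{1j}$ and $z_{ij}=x_{i+1,j}-x_{ij}$. Every monomial $\prod z_{ij}^{c_{ij}}$ of $\Delta$ then satisfies
$$\sum_{i,i+1\in C}\ \sum_j\frac{c_{ij}}{d_j}\ge W_C\qquad\text{for every }C.$$
Its degree in the $j$-th group of variables is at most $Qd_j$. The absolute values of the coefficients sum to at most $Q!\,(2r)^{Q\sum d_j}=e^{O(\eta DQ)}$. Using (4) and $H_j\ge D/d_j$, we obtain
$$\log|\Delta|\le-DQ\Bigl(\sum_C\ell_C\bigl(mJ(1/r)-J(m/r)\bigr)-O(\eta)\Bigr).\tag{13}$$

Each conjugate $\sigma(\Delta)$ is the same determinant with the sets $\mathcal A_i$ permuted among the points. The proof of (13) used only the property (10) of these sets, so it applies to every conjugate. Combine (12) and (13) by the product formula, and let $\eta\to0$. ∎

### Completion of the proof

Let $n\to\infty$. By the central limit theorem, together with uniform integrability from the bounded variance, $J(p)/\sqrt{n/12}\to pg(p)$. Hence
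$$\sum_C\ell_C\,m\Bigl(1-\frac{g(m/r)}{g(1/r)}\Bigr)\le2.$$
By (5),
$$S\le\max_{2\le m\le k}\frac{m-1}{1-g(m/r)/g(1/r)}.$$

To see that the maximum is attained at $m=k$, it suffices to show that the negative function
$$s(p)=\frac{g(p)-g(1/r)}{p-1/r}$$
increases on $(1/r,1-1/r]$.

The function $\Psi(p)=pg(p)$ is the normal density at the upper $p$-quantile $z$. So $\Psi'=z$, $\Psi''=-1/\Psi$ and $\Psi(1-p)=\Psi(p)$. The function $p^3g''=p^2\Psi''-2p\Psi'+2\Psi$ tends to $0$ as $p\to0$, and its derivative is $p^2z/\Psi^2$. Hence $g''$ is positive on $(0,\frac12]$ and changes sign at most once. Since
$$(p-1/r)^2s'(p)=\int_{1/r}^p(u-1/r)g''(u)\,du,$$
the derivative $s'$ also starts positive and changes sign at most once. Finally, with $g(1)=0$, the symmetry of $\Psi$ gives $s(1-1/r)=s(1)$. So $s$ increases up to $1-1/r$. ∎

## 7. Lower bounds for $\kappa(\Sigma)$

**Lemma 10.** Let $\Lambda$ be a lattice in a real vector space, and let $P$ be a non-zero complex-valued polynomial on that space. Let $\mathcal B_Q$ be symmetric convex bodies whose volumes and first minima are bounded below by positive constants. Then there is $c>0$, independent of $Q$, such that every translate of $c\mathcal B_Q$ contains a point of $\Lambda$ at which $P\ne0$.

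*Proof.* By Minkowski's second theorem, a bounded multiple of $\mathcal B_Q$ contains lattice vectors that form a basis of the space. Round the centre of the translate to an integer combination of these vectors. Then add a combination with coefficients in $\{0,\dots,\deg P\}$ to make $P$ non-zero. ∎

### The lower bound in Theorem 2

Choose a prime $p$ that is not a square in $K$, and put $\xi=\sqrt p$. Let $Q_i=Q$ for $i\in\Sigma\cup\bar\Sigma$, and $Q_i=1$ otherwise. In $(K\otimes\mathbb R)^2$, consider the lattice $\mathcal O_K^2$ and the bodies
$$|x_i-\xi y_i|\le Q_i^{-1},\qquad|x_i+\xi y_i|\le Q_i\qquad(i\in[r]).$$
Their volume is constant. Their first minimum is at least $1$, because $|N_{K/\mathbb Q}(x^2-py^2)|\ge1$ at non-zero lattice points.

Apply Lemma 10 with $P=\prod_iy_i\prod_{i<j}(x_iy_j-x_jy_i)$. It gives $(x,y)$ satisfying these inequalities up to a constant factor, such that $\alpha=x/y$ generates $K$. The norm inequality forces $|x_i+\xi y_i|\gg Q_i$.

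For large $Q$ and $i\in\Sigma$, it follows that $|y_i|\gg Q$ and $|\alpha_i-\xi|\ll Q^{-2}$. Hence
$$\prod_{\{i,j\}\subset\Sigma}|\alpha_i-\alpha_j|\ll Q^{-k(k-1)},\qquad M(\alpha)\le\prod_i\max(|x_i|,|y_i|)\ll Q^{|\Sigma\cup\bar\Sigma|}.$$
Letting $Q\to\infty$ completes the proof of Theorem 2. ∎

### Proof of Theorem 4

Let $F$ be a totally real field of degree $k+1$ whose normal closure has group $S_{k+1}$. Index its embeddings by $0,\dots,k$. Let $K$ be the fixed field of the stabiliser of $\{0,1\}$. The embeddings of $K$ correspond to the pairs $\{a,b\}$. Let $\Sigma$ consist of the $k$ pairs that contain $0$.

For a large integer $Q$, apply Lemma 10 to $\mathcal O_F$ and the boxes $|u_0|\le Q^{2k}$, $|u_a|\le Q^{-2}$ for $a\ge1$. They have constant volume and, by the norm, first minimum at least $1$. We obtain $u\in\mathcal O_F$ with
$$u_0\asymp Q^{2k},\qquad u_a=\frac1{2Q}+O(Q^{-2})\quad(a\ge1),$$
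such that the sums $\beta_{ab}=u_a+u_b$, $a<b$, are distinct. The numbers
$$\alpha_{ab}=\frac{\beta_{ab}}{Q\beta_{ab}-1}$$
are then the conjugates of a generator $\alpha$ of $K$.

For $a,b\ge1$, the numerator and denominator are both $O(Q^{-1})$. For $a=0$ they have orders $Q^{2k}$ and $Q^{2k+1}$. Therefore
$$M(\alpha)\ll Q^{k(2k+1)-k(k-1)/2}=Q^{3k(k+1)/2}.$$
On the other hand,
$$|\alpha_{0a}-\alpha_{0b}|=\frac{|u_a-u_b|}{|Q\beta_{0a}-1|\,|Q\beta_{0b}-1|}\ll Q^{-4(k+1)}.$$
The product over the pairs in $\Sigma$ is thus $O(Q^{-2k(k+1)(k-1)})$. Letting $Q\to\infty$ gives $\kappa(\Sigma)\ge\frac43(k-1)$. ∎
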